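# Distributed elimination of dominated strategies: a counterexample, a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Witzel, Apt and Zvesper states that a distributed procedure for eliminating strictly dominated strategies deletes exactly the strategies that the players know to be iteratively dominated. We show that this is false, already for four players with two strategies each. It becomes true, for every game, hypergraph and set of truthful messages, if each group starts from the outcomes of the larger groups containing it. We prove this from the definitions, using one elementary lemma and one recursion. We also determine exactly for which hypergraphs the original statement holds.

## 1. Introduction

In the model of Witzel, Apt and Zvesper [1], each player initially knows only his own preferences. He may announce them truthfully to any hyperarc of a hypergraph $H$ to which he belongs. Given the messages sent, [1] defines two sets of strategies for player $i$:

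- $G_i$, the output of an elimination procedure run separately in each group;
- $E_i$, the strategies that $i$ does not know to be iteratively dominated.

The main theorem [1, §4.2] asserts that $G_i=E_i$.

**Previous work.** The only argument I know for this assertion is that of [1], whose conference version is [2]. It imports four results about positive epistemic formulas from [3, 4]:

- persistence under added information;
- distribution of common knowledge over disjunction;
- a description of the commonly known atoms;
- a reduction of common knowledge to chains of knowledge operators.

It then uses two further epistemic lemmas, and three lemmas to pass between local and global dominance. I know of no later proof or correction. All references to [1] are to the arXiv text.

**What is new.** The assertion cannot be proved as printed, because it is false (Theorem 1). I prove the following in its place.

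- After one change to the procedure, the equality holds with the same hypotheses and the same set $E_i$ (Theorem 2). The proof, in Section 4, imports no results and does not use common knowledge.
- For the unchanged procedure, $E_i\subseteq G_i$ always holds. Equality holds for all games, messages and players exactly when distinct hyperarcs share at most one player (Theorem 3).
- The unchanged procedure has an exact epistemic description on every hypergraph, by a different formula (Proposition 5).

**Credit for ideas.** The proof evaluates knowledge at the least state of an information set. Persistence and the message sets $M_A$ come from [3], where distribution over disjunction is proved by intersecting two indistinguishable states. The general link between positive knowledge and least models is studied in [5]. As I recall, the implementation in [4] uses the related device of collecting the players that occur in nested knowledge operators. Solving a triangular system of fixed-point equations block by block is standard. So is the maximal-dominator argument of Section 5; see [6, 7] for local and global dominance.

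## 2. Definitions and results

### States and knowledge

Let $N$ be a finite set of at least two players. Player $j$ has a finite nonempty strategy set $S_j$, and $S_{-j}=\prod_{k\ne j}S_k$. A *hypergraph* $H$ is a set of nonempty subsets of $N$, called *hyperarcs*. Its closure under nonempty intersections is $\overline H$. We write $A+j$ for $A\cup\{j\}$.

The set $\mathrm{At}_j$ of *atoms* of $j$ consists of the expressions $t\succ_x s$ with $s,t\in S_j$ and $x\in S_{-j}$. Such an atom says that $j$ strictly prefers $t$ to $s$ against $x$. A *valuation* is a set of atoms in which each $\succ_x$ is a strict partial order.

A *message* is a triple $(j,B,p)$ with $j\in B\in H$ and $p\in\mathrm{At}_j$. For a set $L$ of messages:

- $L_A$ is the set of messages in $L$ whose hyperarc contains $A$;
- $[L]$ is the set of atoms occurring in $L$, closed under transitivity.

A *state* is a pair $(W,L)$, where $W$ is a valuation and $[L]\subseteq W$. States are ordered by componentwise inclusion. Put

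$$(W,L)\sim_j(W',L')\iff W\cap\mathrm{At}_j=W'\cap\mathrm{At}_j\ \text{ and }\ L_{\{j\}}=L'_{\{j\}}.$$

*Positive formulas* are built from atoms and the false constant $\bot$ using $\wedge$, $\vee$ and the operators $K_j$. An atom holds at $(W,L)$ if it belongs to $W$. The formula $K_j\varphi$ holds at $v$ if $\varphi$ holds at every $v'\sim_j v$.

For $s\in S_j$, define $\mathrm{dom}^0(s)=\bot$ and

$$\mathrm{dom}^{\ell+1}(s)=K_j\bigvee_{t\in S_j}\ \bigwedge_{x\in S_{-j}}\Big(t\succ_x s\ \vee\bigvee_{k\in N\setminus\{j\}}\mathrm{dom}^{\ell}(x_k)\Big).\tag{1}$$

Fix a game, its valuation $V$, and a set $M$ of truthful messages. The actual state is $w=(V,M)$. With $m=\sum_j|S_j|$, put

$$E_i=\{s\in S_i: w\not\models\mathrm{dom}^m(s)\}.$$

The formula $\mathrm{dom}^m$ is called $\mathrm{dom}^\infty$ in [1].

### The procedures

The information available to a nonempty group $A$ is

$$V_{\{j\}}=(V\cap\mathrm{At}_j)\cup[M_{\{j\}}],\qquad V_A=[M_A]\quad\text{if }|A|\ge2.$$

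A *restriction* is a tuple $Y=(Y_j)_{j\in N}$ with $Y_j\subseteq S_j$. Inclusion and intersection are componentwise. The full restriction is $S$, which is also the value of an empty intersection.

For $j\in A$ and $s,t\in S_j$, say that $t$ *$A$-dominates $s$ on $Y$* if $(t\succ_x s)\in V_A$ for all $x\in Y_{-j}$. Let $U_{A,j}(Y)$ be the set of strategies in $S_j$ that are not $A$-dominated on $Y$ by any $t\in S_j$. Since $A\subseteq B$ implies $V_B\subseteq V_A$,

$$U_{A,j}(Y)\subseteq U_{B,j}(Z)\qquad\text{whenever } j\in A\subseteq B\text{ and }Y\subseteq Z.\tag{2}$$

The elimination operator of $A$ is

$$T_A(Y)_j=\begin{cases}Y_j\cap U_{A,j}(Y)&j\in A,\\ Y_j&j\notin A.\end{cases}$$

It is monotone by (2). Put $T_A^\infty(Y)=\bigcap_\ell T_A^\ell(Y)$.

This is *global* dominance, the version for which [1] states its theorem. The *local* version requires $t\in Y_j$. Section 5 shows that both give the same results.

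The **original procedure**, whose output is written $\mathcal G(H,M)_i$ in [1], is

$$G_i=T_{\{i\}}\Big(\bigcap_{i\in A\in\overline H}T_A^\infty(S)\Big)_i.$$

The **corrected procedure** changes only the starting points. It treats the groups $A\in\overline H$ in order of decreasing size:

$$R(A)=T_A^\infty\Big(\bigcap_{A\subsetneq B\in\overline H}R(B)\Big),\qquad G_i^*=T_{\{i\}}\Big(\bigcap_{i\in A\in\overline H}R(A)\Big)_i.$$

Player $i$ can still compute his output from his own preferences and the messages he received, with one elimination run per group.

### Results

**Theorem 1.** There is a game with four players and two strategies each, and a hypergraph, such that $G_1\ne E_1$ when all permitted messages have been sent.

**Theorem 2.** For every game, hypergraph, set of truthful messages and player $i$, we have $G_i^*=E_i$.

**Theorem 3.** We always have $E_i\subseteq G_i$. For fixed $H$ and $i$, equality holds for all games and all sets of truthful messages if and only if any two distinct hyperarcs containing $i$ intersect in $\{i\}$.

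In particular, the original assertion is true for graphs and for $H=\{N\}$.

## 3. The counterexample

In a *product game*, every player has strategies $0$ and $1$, and the payoffs are

$$u_j(s)=s_j\prod_{k\in D_j}s_k,\qquad D_j\subseteq N\setminus\{j\}.$$

Write $0_j$ and $1_j$ for the strategies of $j$. His true atoms are exactly the atoms $1_j\succ_x0_j$ with $x_k=1$ for all $k\in D_j$. Consequently, elimination never deletes any $1_j$, and it can delete $0_j$ only after deleting $0_k$ for every $k\in D_j$.

**Proof of Theorem 1.** Take $H=\{\{1,2,3\},\{1,2,4\}\}$ and

$$u_1=s_1s_2,\qquad u_2=s_2s_3s_4,\qquad u_3=s_3,\qquad u_4=s_4.$$

Every player sends all his true atoms to all his hyperarcs.

There are three groups in $\overline H$. The group $\{1,2,3\}$ deletes only $0_3$, the group $\{1,2,4\}$ deletes only $0_4$, and $\{1,2\}$ deletes nothing. Thus $0_2$ survives in the intersection, and so $0_1\in G_1$.

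Call a state *full* if it contains all the messages of $M$. Its valuation then contains $V$. Players 1 and 2 receive every message of $M$, so the full states are closed under $\sim_1$ and $\sim_2$. By (1), the following hold in turn at every full state.

1. $\mathrm{dom}^\ell(0_3)$ and $\mathrm{dom}^\ell(0_4)$ hold for $\ell\ge1$, since players 3 and 4 know their own preferences.
2. $\mathrm{dom}^\ell(0_2)$ holds for $\ell\ge2$, since for each $x$ we have $1_2\succ_x0_2$, or $x_3=0$, or $x_4=0$.
3. $\mathrm{dom}^\ell(0_1)$ holds for $\ell\ge3$, since for each $x$ we have $1_1\succ_x0_1$ or $x_2=0$.

Since $w$ is full and $m=8$, we get $0_1\notin E_1$. ∎

**The gap in the original proof.** The last lemma in the appendix of [1] claims that $T_A$ deletes a member's strategy $s$ within $\ell$ rounds exactly when $\mathrm{dom}^\ell(s)$ is common knowledge in $A$. The last step of its proof identifies a disjunction over $A\setminus\{j\}$ with the disjunction over $N\setminus\{j\}$ in (1). These are not equivalent. In our example $\mathrm{dom}^2(0_2)$ is common knowledge in $\{1,2\}$, although that group deletes nothing.

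**The other reading of the definition also fails.** In [1, §3.2] it is stated that $T_A$ leaves players outside $A$ unchanged, and the proof relies on this. The displayed definition there, read literally, would also let $A$ delete an outsider's strategies using the messages it received from him.

To refute this reading, keep $H$ and full communication, and take

$$u_1=s_1s_3,\qquad u_2=s_2,\qquad u_3=s_3s_4,\qquad u_4=s_4.$$

The group $\{1,2\}$ receives all messages, so it would delete $0_4$, then $0_3$, then $0_1$.

However, $0_1\in E_1$. To see this, obtain $v$ from $w$ by removing all atoms of player 4 and all messages sent by him. Then $v\sim_3w$. We use (1) and the fact that $K_j\varphi$ implies $\varphi$.

1. Take $x$ to be all ones. By induction on $\ell$, no $\mathrm{dom}^\ell(1_j)$ holds at $w$ or $v$. The same choice shows that no $\mathrm{dom}^\ell(0_4)$ holds at $v$.
2. Take the $x$ whose only zero is $x_4$. The formula under $K_3$ in $\mathrm{dom}^{\ell+1}(0_3)$ then fails at $v$. Hence no $\mathrm{dom}^\ell(0_3)$ holds at $w$.
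3. Take the $x$ whose only zero is $x_3$. It follows that no $\mathrm{dom}^\ell(0_1)$ holds at $w$.

## 4. Proof of Theorem 2

For a state $v=(W,L)$, put

$$v^j=\big((W\cap\mathrm{At}_j)\cup[L_{\{j\}}],\ L_{\{j\}}\big).$$

Also put $w_\varnothing=w$, and $w_A=(V_A,M_A)$ for nonempty $A$. These are states, and $w_B\subseteq w_A$ when $A\subseteq B$.

**Lemma 4.** Let $\varphi$ be positive.

(a) If $v\subseteq v'$ and $v\models\varphi$, then $v'\models\varphi$.

(b) $v\models K_j\varphi$ if and only if $v^j\models\varphi$.

(c) $(w_A)^j=w_{A+j}$ for all $A\subseteq N$ and $j\in N$.

*Proof.* The first component of $v^j$ agrees with $W$ on $\mathrm{At}_j$, and elsewhere with the transitively closed set $[L_{\{j\}}]\subseteq W$. So $v^j$ is a state and $v^j\sim_jv$. Every state in this $\sim_j$-class contains $W\cap\mathrm{At}_j$ and $L_{\{j\}}$, and hence $[L_{\{j\}}]$. Thus $v^j$ is the least state of the class. Therefore (a) for a formula $\varphi$ implies (b) for $\varphi$.

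Since $v\mapsto v^j$ is monotone, (a) and (b) for $\varphi$ give (a) for $K_j\varphi$. Property (a) is clear for atoms and $\bot$, and is preserved by $\wedge$ and $\vee$. This proves (a) and (b) by induction.

Part (c) is immediate if $A\subseteq\{j\}$. Otherwise $|A+j|\ge2$. The messages that $j$ receives in $w_A$ are $M_{A+j}$. His own atoms in $V_A$ are derived from messages in $M_A$ that he sent. These messages lie in $M_{A+j}$, because a sender belongs to the hyperarc he addresses. Hence $(w_A)^j=([M_{A+j}],M_{A+j})=w_{A+j}$. ∎

**Step 1: the recursion.** For every $A\subseteq N$, define restrictions $X^\ell(A)$ by

$$X^\ell(A)_j=\{s\in S_j:w_A\not\models\mathrm{dom}^\ell(s)\}.$$

By Lemma 4, evaluating (1) at $w_A$ amounts to dropping the leading $K_j$ and evaluating the rest at $w_{A+j}$. There, the innermost disjunction says that $x\notin X^\ell(A+j)_{-j}$. Therefore

$$X^0(A)=S,\qquad X^{\ell+1}(A)_j=U_{A+j,\,j}\big(X^\ell(A+j)\big).\tag{3}$$

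By (2) and induction, $X^\ell(A)$ decreases with $\ell$. Lemma 4(a) and (3) give, respectively,

$$X^\ell(A)\subseteq X^\ell(B)\quad\text{for }A\subseteq B,\qquad X^\ell(A)_j=X^\ell(A+j)_j.\tag{4}$$

**Step 2: $m$ rounds suffice.** We claim that if $X^\ell(A)\ne X^{\ell-1}(A)$, then $X^\ell(A)$ omits at least $\ell$ strategies. This is clear for $\ell=1$.

If $X^{\ell+1}(A)\ne X^\ell(A)$, then (3) gives $X^\ell(A+j)\ne X^{\ell-1}(A+j)$ for some $j$. By induction and (4), $X^\ell(A)$ omits at least $\ell$ strategies. So $X^{\ell+1}(A)$ omits at least $\ell+1$, proving the claim.

There are only $m$ strategies, so $X^\ell(A)$ has a constant value $X(A)$ for $\ell\ge m$. In particular,

$$X(A)_j=U_{A,j}(X(A))\quad\text{for }j\in A,\qquad E_i=X(\varnothing)_i=X(\{i\})_i.\tag{5}$$

**Step 3: larger groups supply the outsiders' components.** For nonempty $A$, put $I(A)=\bigcap_{A\subsetneq B\in\overline H}X(B)$. We claim that

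$$X(A)\subseteq I(A),\qquad I(A)_j=X(A)_j\quad\text{for }j\notin A.\tag{6}$$

The inclusion follows from (4). Now let $j\notin A$.

If some hyperarc contains $A+j$, let $B$ be the intersection of all such hyperarcs. Then $A\subsetneq B\in\overline H$ and $M_B=M_{A+j}$. Both groups have at least two members, so $w_B=w_{A+j}$. Hence

$$I(A)_j\subseteq X(B)_j=X(A+j)_j=X(A)_j.$$

If no hyperarc contains $A+j$, then $w_{A+j}=(\varnothing,\varnothing)$. This state satisfies no positive formula, because it satisfies no atom and $K_k\varphi$ implies $\varphi$. Thus $X(A)_j=X(A+j)_j=S_j$, and (6) again holds.

**Step 4: the group computes its members' components.** For all $\ell$,

$$X(A)\subseteq T_A^\ell(I(A))\subseteq X^\ell(A).\tag{7}$$

For $\ell=0$, and for all components outside $A$, this follows from (6). Suppose that $Z=T_A^\ell(I(A))$ satisfies (7), and let $j\in A$. By (5), (2) and (3),

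$$X(A)_j=U_{A,j}(X(A))\subseteq U_{A,j}(Z)\subseteq U_{A,j}(X^\ell(A))=X^{\ell+1}(A)_j.$$

Since also $X(A)_j\subseteq Z_j$, this proves (7) for $\ell+1$.

Taking $\ell\ge m$ gives $T_A^\infty(I(A))=X(A)$. This is the recursion that defines $R$. By downward induction on $|A|$, we get $R(A)=X(A)$ for all $A\in\overline H$.

**Step 5: the final elimination.** Put $Z=\bigcap_{i\in A\in\overline H}X(A)$. Then $X(\{i\})\subseteq Z\subseteq I(\{i\})$, so $Z_{-i}=X(\{i\})_{-i}$ by (6). The set $U_{\{i\},i}(Z)$ depends only on $Z_{-i}$. Hence, by (5),

$$G_i^*=Z_i\cap U_{\{i\},i}(Z)=Z_i\cap X(\{i\})_i=E_i.\qquad∎$$

## 5. Local dominance gives the same outputs

Call $Y$ *$A$-justified* if $U_{A,j}(Y)\subseteq Y_j$ for every $j\in A$. The restriction $S$ is $A$-justified. By (2), the property is preserved by intersections and by $T_A$, and it passes from a group to its nonempty subgroups. So, in both procedures, $T_A$ is applied only to $A$-justified restrictions.

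These restrictions all contain $X(A)$. For the corrected procedure this was shown in Steps 4 and 5. For the original procedure it follows by monotonicity, since its starting points are larger.

On a restriction with nonempty components, $A$-dominance is a strict partial order on the finite set $S_j$, so undominated strategies exist. Induction in (3) therefore shows that every $X(A)$ has nonempty components.

Now let $Y$ be a restriction to which $T_A$ is applied, and let $j\in A$. In a finite strict partial order, every dominated element is dominated by an undominated one. Here such a dominator lies in $U_{A,j}(Y)\subseteq Y_j$. Thus requiring dominators to belong to $Y_j$ changes no step of either procedure.

## 6. What holds for the original procedure

Put $Q=\bigcap_{i\in A\in\overline H}T_A^\infty(S)$. By Section 5, $Q$ is $\{i\}$-justified, so

$$G_i=U_{\{i\},i}(Q).\tag{8}$$

**Proof of Theorem 3.** Monotonicity gives $R(A)\subseteq T_A^\infty(S)$, and hence $E_i=G_i^*\subseteq G_i$.

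Suppose that distinct hyperarcs containing $i$ intersect in $\{i\}$. Then every $A\in\overline H$ with $A\supsetneq\{i\}$ is a hyperarc with no proper superset in $\overline H$. So $T_A^\infty(S)=R(A)=X(A)$. The only other possible group in the definition of $Q$ is $\{i\}$, which does not restrict the other players. Hence

$$Q_{-i}=I(\{i\})_{-i}=X(\{i\})_{-i}.$$

Now (8) and (5) give $G_i=E_i$.

Conversely, suppose that distinct hyperarcs $B,B'$ contain both $i$ and some $j\ne i$. After exchanging them if necessary, choose $k\in B\setminus B'$. Take the product game with $D_i=\{j\}$, $D_j=\{k\}$ and all other sets $D_h$ empty. Let $k$ send all his true atoms to $B$, let $j$ send all his true atoms to $B'$, and let nothing else be sent.

Since $\{i,j,k\}\subseteq B$ and $\{i,j\}\subseteq B'$, recursion (3) gives successively

$$0_k\notin X^1(\{i,j\})_k,\qquad 0_j\notin X^2(\{i\})_j,\qquad 0_i\notin X^3(\varnothing)_i.$$

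Thus $0_i\notin E_i$.

In the original procedure, a group $A\ni i$ can delete $0_j$ only if $j\in A$ and $V_A$ contains an atom of $j$. This forces $A\subseteq B'$. The group must also delete $0_k$ first, which forces $k\in A$. These requirements are incompatible. Therefore $0_j\in Q_j$, and so $0_i\in G_i$. ∎

One can also keep the original procedure and change the formula. For $j\in A$ and $s\in S_j$, define $\mathrm{dom}_A^\ell(s)$ by recursion (1), with $k$ ranging over $A\setminus\{j\}$ at every level. Let $C_A\varphi$ mean that $\varphi$ holds at every state reachable through the relations $\sim_j$ with $j\in A$. This is common knowledge in $A$.

**Proposition 5.** For every game, hypergraph and set of truthful messages, a strategy $s\in S_i$ lies outside $G_i$ if and only if

$$w\models\bigvee_{t\in S_i}\ \bigwedge_{x\in S_{-i}}\Big(K_i(t\succ_xs)\ \vee\bigvee_{i\in A\in\overline H}\ \bigvee_{j\in A\setminus\{i\}}C_A\,\mathrm{dom}_A^m(x_j)\Big).$$

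*Proof.* By Lemma 4(c), $w_A$ is reachable from $w$ by taking one step for each member of $A$. Every reachable state contains $w_A$. Indeed, if $v\supseteq w_A$ and $v'\sim_jv$ with $j\in A$, then $v'\supseteq v^j\supseteq(w_A)^j=w_A$. So, for positive $\varphi$, Lemma 4(a) gives

$$w\models C_A\varphi\iff w_A\models\varphi.$$

Put $Y_j^\ell=\{r\in S_j:w_A\not\models\mathrm{dom}_A^\ell(r)\}$ for $j\in A$, and $Y_j^\ell=S_j$ otherwise. Then $Y^0=S$. As in Step 1, Lemma 4 gives $Y_j^{\ell+1}=U_{A,j}(Y^\ell)$ for $j\in A$. This sequence decreases by (2), so $Y^\ell=T_A^\ell(S)$. As there are only $m$ strategies, $Y^m=T_A^\infty(S)$.

The disjunction over $A$ and $j$ in the statement therefore says exactly that $x\notin Q_{-i}$. Also, $K_i(t\succ_xs)$ holds at $w$ exactly when $(t\succ_xs)\in V_{\{i\}}$. The claim now follows from (8). ∎
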